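\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathbb X}
\newcommand{\B}{\mathcal B}
\newcommand{\be}{\mathbf e}
\newcommand{\n}{\mathbf n}
\newcommand{\m}{\mathbf m}
\newcommand{\G}{\mathbf G}
\newcommand{\g}{\mathbf g}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sign}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\title[The greedy algorithm with gaps]{The greedy algorithm with gaps: adaptive sequences, summability and the weakness parameter}
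\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M. Berasategui and P. M. Bern\'a proved that a Markushevich basis of a Banach space is quasi-greedy if its greedy sums are bounded along a fixed sequence $\n$ with bounded quotient gaps. We show that the sequence may depend on the vector, that the greedy sums may be replaced by averages of them, and that neither totality nor local convexity is needed. In particular, Ces\`aro and de la Vall\'ee-Poussin quasi-greedy bases are quasi-greedy. For a fixed sequence, we obtain an explicit bound which, in Banach spaces, is optimal up to a factor of $2$. Finally, we find all $\n,\m,s,t$ for which every $\n$-$s$-quasi-greedy basis is $\m$-$t$-quasi-greedy. This answers a question of T. Oikhberg: the weakness parameter is irrelevant if and only if $\n$ has bounded quotient gaps.
\end{abstract}

\maketitle

\section{Introduction and background}\label{sec:intro}

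Let $\X$ be an infinite dimensional quasi-Banach space over $\F=\mathbb R$ or $\mathbb C$. By the Aoki--Rolewicz theorem, we may and do assume that, for some $0<p\le1$,
$$\|x+y\|^p\le\|x\|^p+\|y\|^p\qquad\forall x,y\in\X.$$
Banach spaces correspond to $p=1$. A \emph{basis} for $\X$ will be a sequence $\B=(\be_i)_{i\in\N}$ such that
\begin{enumerate}[\rm i)]
\item its linear span $\X_0$ is dense in $\X$;
\item there are $\be_i^*\in\X^*$ with $\be_i^*(\be_j)=\delta_{i,j}$;
\item $\alpha_1:=\sup_i\|\be_i\|$ and $\alpha_2:=\sup_i\|\be_i^*\|$ are finite.
\end{enumerate}
We do not require $\B$ to be a Markushevich basis, that is, the functionals need not separate points. We write $x_i:=\be_i^*(x)$, and note that $(x_i)_i\in\mathtt c_0$.

For $0<t\le1$, a finite set $A\subset\N$ is \emph{$t$-greedy} for $x$ if $|x_i|\ge t|x_j|$ whenever $i\in A$ and $j\notin A$. In that case, $P_A(x):=\sum_{i\in A}x_i\be_i$ is a \emph{$t$-greedy sum of order $|A|$}. Put
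\begin{equation}\label{eq:g}
\g_{m,t}:=\sup\{\|x-P_A(x)\|:\ \|x\|\le1,\ |A|=m,\ A\text{ is $t$-greedy for }x\}.
\end{equation}
The letters $\n=(n_k)_k$ and $\m$ always stand for strictly increasing sequences of positive integers, which we identify with their ranges.

\begin{definition}
A basis is $\n$-$t$-quasi-greedy if $\sup_{n\in\n}\g_{n,t}<\infty$.
\end{definition}

We omit $t$ from the notation and terminology when $t=1$, and we omit $\n$ when $\n=\N$. Quasi-greedy bases are due to S. V. Konyagin and V. N. Temlyakov \cite{KT}, and P. Wojtaszczyk \cite{Wo} showed that they are the bases for which the greedy sums of every vector converge to it. The version with gaps, and its characterization by convergence along $\n$, are due to T. Oikhberg \cite{O}. The relation between the two notions depends on the growth of $\n$.

\begin{definition}
A sequence $\n$ has \emph{bounded quotient gaps} if $\sup_kn_{k+1}/n_k<\infty$. Otherwise, it has \emph{arbitrarily large quotient gaps}.
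\end{definition}

For every $\n$ with arbitrarily large quotient gaps, Oikhberg constructed an $\n$-quasi-greedy basis that is not quasi-greedy \cite[Proposition 3.1]{O}. M. Berasategui and P. M. Bern\'a proved that, in Banach spaces, there is no such basis when the quotient gaps are bounded. They did so first for Schauder bases \cite[Theorem 5.2]{BB1} and then for Markushevich bases \cite[Theorem 2.11]{BB2}. The first result comes with an estimate involving the basis constant. The second, which is the main theorem of \cite{BB2}, is obtained by contradiction and comes with no estimate. We strengthen it in three ways.

First, we dispense with the fixed sequence. Our main result, Theorem~\ref{thm:main}, says that if $\B$ is not quasi-greedy then, for a generic $x$, there are intervals $[n,kn]$ with $k$ arbitrarily large on which all greedy sums of $x$, and even all their convex combinations, have norm greater than $k$. So $\B$ is quasi-greedy as soon as each $x$ has bounded greedy sums along \emph{some} sequence $\n(x)$ with bounded quotient gaps, with no uniformity in $x$. Sequences depending on the vector were proposed in \cite[Section 6]{O}, and \cite[Section 4]{BB1} shows that there may be none along which the algorithm converges. The theorem also applies to the Ces\`aro and de la Vall\'ee-Poussin quasi-greedy bases introduced by Berasategui, Bern\'a, S. J. Dilworth and D. Kutzarova \cite{BBDK}, who proved that they are thresholding bounded. To our knowledge it was open whether these bases are quasi-greedy. We show that they are.

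Second, for a fixed sequence we determine the size of the constant. In a Banach space, a bound $\g_{n,t}\le C$ at a single order $n$ gives $\g_{m,t}\le C^l+C^{l-1}$ for all $n\le m\le ln$, and the term $C^l$ cannot be improved (Theorem~\ref{thm:local} and Corollary~\ref{cor:sharp}).

Third, we find every implication between two of the properties ``$\n$-$s$-quasi-greedy'' and ``$\m$-$t$-quasi-greedy'' (Theorem~\ref{thm:class}). The characterization in \cite{BB2} is the case $\m=\N$. The case $\m=\n$ settles Oikhberg's question on the dependence on $t$ \cite[Section 6, Question 4]{O}. Positive partial answers to that question were given in \cite[Lemma 3.9]{BB1} and \cite[Proposition 2.16, Corollary 3.8]{BB2}. We prove that the property does depend on $t$ for every $\n$ with arbitrarily large quotient gaps.

These three topics occupy Sections~\ref{sec:adaptive}, \ref{sec:constants} and~\ref{sec:class}, respectively. Section~\ref{sec:examples} contains the constructions showing optimality, and Section~\ref{sec:questions} records two questions that we leave open. The proofs do not depend on results from the cited papers, and borrowed ideas are credited where they appear.

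We use the following additional notation. We set $\|x\|_\infty:=\sup_i|x_i|\le\alpha_2\|x\|$, $\supp(x):=\{i:x_i\ne0\}$, $\one_A:=\sum_{i\in A}\be_i$ and $\sgn(0):=1$. The indicator function of $A$ is $\chi_A$. For a finitely supported $f\colon\N\to\F$, let $T_f(x):=\sum_if(i)x_i\be_i$. Then
\begin{equation}\label{eq:trivial}
\|T_f(x)\|\le\alpha_1\alpha_2|A|^{1/p}\|x\|\qquad\text{if }|f|\le\chi_A.
\end{equation}
For $b>0$, we write
$$A(x,b):=\{i:|x_i|>b\},\qquad R_b(x):=x-P_{A(x,b)}(x).$$
Finally, a nonempty finite set $A$ is \emph{strictly greedy} for $x$ if $\min_{i\in A}|x_i|>\max_{i\notin A}|x_i|$.

\section{Adaptive gaps and summability}\label{sec:adaptive}

In this section we prove our main result. Its core is that the following property, which asks for only one good multiplier between two greedy sets of very different sizes, implies quasi-greediness.

\begin{definition}\label{def:cutoff}
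Let $C\ge1$ and let $L\ge2$ be an integer. A basis has the \emph{$(C,L)$-cut-off property} if, whenever $x\in\X_0$ and $B\subset A\subset\supp(x)$ are greedy sets for $x$ with $L|B|\le|A|$, there is a function $\mu$ such that
$$\chi_B\le\mu\le\chi_A\qquad\text{and}\qquad\|T_\mu(x)\|\le C\|x\|.$$
\end{definition}

\begin{remark}\label{rem:strict}
It is enough to check this when $A$ and $B$ are strictly greedy. Indeed, if $B=\emptyset$ we take $\mu=0$. Otherwise, both sets are strictly greedy for $x+\e P_A(x)+\e P_B(x)$ for every $\e>0$. As the functions between $\chi_B$ and $\chi_A$ form a compact set, we can let $\e\to0$ along a suitable sequence.
\end{remark}

In the next three results, $\B$ has the $(C,L)$-cut-off property. Enlarging $C$, we assume that
\begin{equation}\label{eq:Clarge}
C\ge\alpha_1\alpha_2L^{1/p}.
\end{equation}
All constants will depend only on $C$, $L$, $p$ and the parameters displayed. For a finite set $E$ and $x\in\X_0$, let
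\begin{equation}\label{eq:u}
u(E):=\max\Big\{\Big\|\sum_{i\in E}c_i\be_i\Big\|:|c_i|\le1\Big\},\qquad\Gamma(x):=\sup_{b>0}\|R_b(x)\|.
\end{equation}
The set function $u^p$ is monotone and subadditive, and $\Gamma(x)$ is finite because $x\in\X_0$.

We first show that $\B$ is quasi-greedy for largest coefficients, in the terminology of \cite{AABW}. The iteration in the proof is the one familiar from Tietze's extension theorem.

\begin{lemma}\label{lem:flat}
There is $K_0$ such that $u(E)\le K_0\|x\|$ whenever $x\in\X_0$, $\|x\|_\infty\le1$ and $|x_i|=1$ for all $i\in E$.
\end{lemma}

\begin{proof}
We claim that for each $F\subset E$ there is a function $\nu$ with
\begin{equation}\label{eq:nu}
\chi_F\le\nu\le2L\chi_F\qquad\text{and}\qquad\|T_\nu(x)\|^p\le2LC^p\|x\|^p.
\end{equation}
If $|F|<L$, take $\nu=\chi_F$ and use \eqref{eq:trivial} and \eqref{eq:Clarge}. Otherwise, $\lfloor|F|/L\rfloor\ge|F|/(2L)$, so $F$ is a union of $2L$ sets $B_j$ with $L|B_j|\le|F|$. Every subset of $E$ is greedy for $x$. Hence we can apply the cut-off property to each pair $B_j\subset F$, and let $\nu$ be the sum of the $2L$ resulting functions.

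Put $\gamma:=1-1/(4L)$. Given $0\le f\le\chi_E$, choose $\nu$ as in \eqref{eq:nu} for $F=\{i:f(i)\ge1/2\}$. On $F$ we have $1/(4L)\le\nu/(4L)\le1/2$, while off $F$ we have $\nu=0$ and $f<1/2$. Therefore
$$0\le f-\frac{\nu}{4L}\le\gamma\chi_E.$$
Dividing the difference by $\gamma$ and repeating, we obtain $f=(4L)^{-1}\sum_{j\ge0}\gamma^j\nu_j$, where each $\nu_j$ is supported in $E$ and satisfies the norm estimate in \eqref{eq:nu}. Thus,
$$\|T_f(x)\|^p\le\frac{2LC^p}{(4L)^p(1-\gamma^p)}\|x\|^p.$$
Every vector in the definition of $u(E)$ equals $T_f(x)$ for some $f$ with $|f|\le\chi_E$. Splitting the real and imaginary parts of $f$ into their positive and negative parts finishes the proof.
\end{proof}

The next lemma passes from one level of coefficients to several. It follows the lines of the proofs that quasi-greediness for largest coefficients implies near unconditionality \cite{AAB} and that quasi-greedy bases are truncation quasi-greedy \cite{AABW}. It will be essential that the first bound is linear in $\Gamma(x)$.

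\begin{lemma}\label{lem:levels}
There are constants $K_1$ and $\Phi(M)$, $M\ge1$, such that for all $x\in\X_0$ and $b>0$,
\begin{align}
b\,u(A(x,b))&\le K_1\Gamma(x),\label{eq:linear}\\
b\,u(A(x,b))&\le\Phi(M)\|x\|\qquad\text{if }\|x\|_\infty\le Mb.\label{eq:near}
\end{align}
\end{lemma}

\begin{proof}
Choose $0<\theta<1$ with $K_0^p(1-\theta)^p\le1/2$, and let $K:=2^{1/p}K_0$. For $c>0$, set $E_c:=\{i:\theta c<|x_i|\le c\}$. Let $y$ be obtained from $R_c(x)$ by replacing $x_i$ with $c\sgn(x_i)$ for each $i\in E_c$. Then $\|y-R_c(x)\|\le(1-\theta)c\,u(E_c)$, so Lemma~\ref{lem:flat}, applied to $y/c$, gives
$$(c\,u(E_c))^p\le K_0^p\|y\|^p\le K_0^p\|R_c(x)\|^p+\tfrac12(c\,u(E_c))^p.$$
That is,
\begin{equation}\label{eq:layer}
c\,u(E_c)\le K\|R_c(x)\|.
\end{equation}
Since $A(x,b)=\bigcup_{j\ge1}E_{\theta^{-j}b}$, it follows that
\begin{equation}\label{eq:sumlayers}
\big(b\,u(A(x,b))\big)^p\le\frac{K^p}{1-\theta^p}\,\sup_{j\ge1}\|R_{\theta^{-j}b}(x)\|^p,
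\end{equation}
which proves \eqref{eq:linear}.

Next, $R_{\theta c}(x)=R_c(x)-P_{E_c}(x)$, so \eqref{eq:layer} yields
$$\|R_{\theta c}(x)\|^p\le(1+K^p)\|R_c(x)\|^p.$$
Suppose that $\|x\|_\infty\le Mb$, and fix $k\in\N$ with $\theta^{-k}\ge M$. Then $R_{\theta^{-j}b}(x)=x$ for $j\ge k$. Hence the supremum in \eqref{eq:sumlayers} is at most $(1+K^p)^k\|x\|^p$, and \eqref{eq:near} follows.
\end{proof}

We come to the key step. Although we cannot choose the function $\mu$, we can force its transition from $1$ to $0$ to take place on a long flat block inserted at the desired threshold. The block is placed on indices that originally carried much larger coefficients, and this makes its norm small. The distinction between the two cases in Step 3 is inspired by the last part of the proof of \cite[Theorem 2.11]{BB2}.

\begin{proposition}\label{prop:cutoff}
A basis with the $(C,L)$-cut-off property is quasi-greedy.
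\end{proposition}

\begin{proof}
Fix $x\in\X_0$ and $a>0$, and write $A:=A(x,a)$, $\Gamma:=\Gamma(x)$ and $D:=(1+C^p)^{1/p}$. Call $y\in\X_0$ \emph{admissible} if $y_i=x_i$ for all $i\notin A$, so that $y-P_A(y)=R_a(x)$.

\medskip\noindent\textbf{Step 1.} For each $M\ge1$ there is a constant $\Psi(M)$ such that
\begin{equation}\label{eq:clean}
\|R_a(x)\|^p\le\Psi(M)\|y\|^p+\tfrac14\Gamma^p
\end{equation}
for every admissible $y$ with $\|y\|_\infty\le Ma$.

Indeed, fix $0<\delta<1$ with $(\delta K_1)^p\le1/4$, and let $E:=A(y,\delta a)$. Applying \eqref{eq:near} to $y$ and \eqref{eq:linear} to $x$, we get
\begin{align*}
\|P_{A\cap E}(y)\|&\le Ma\,u(E)\le(M/\delta)\Phi(M/\delta)\|y\|,\\
\|P_{A\setminus E}(y)\|&\le\delta a\,u(A)\le\delta K_1\Gamma.
\end{align*}
So \eqref{eq:clean} holds with $\Psi(M)=1+\big((M/\delta)\Phi(M/\delta)\big)^p$.

\medskip\noindent\textbf{Step 2.} We define admissible vectors $y^{(j)}$ recursively, starting with $y^{(0)}:=x$. Given $y^{(j)}$, let $A_j:=A(y^{(j)},a)\subset A$. There are a greedy set $B_j\subset A_j$ for $y^{(j)}$ and a function $\mu_j$ such that
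$$|B_j|\ge\frac{|A_j|}{2L},\qquad\chi_{B_j}\le\mu_j\le\chi_{A_j},\qquad\|T_{\mu_j}(y^{(j)})\|\le C\|y^{(j)}\|.$$
If $|A_j|\ge L$, this is the cut-off property with $|B_j|=\lfloor|A_j|/L\rfloor$. If $|A_j|<L$, take $B_j=A_j$ and use \eqref{eq:trivial} and \eqref{eq:Clarge}. Set
$$y^{(j+1)}:=y^{(j)}-T_{\mu_j}(y^{(j)}).$$
This vector is admissible, vanishes on $B_j$, and satisfies $|y^{(j+1)}_i|\le|y^{(j)}_i|$ for all $i$. In particular, $A_{j+1}\subset A_j\setminus B_j$.

Fix $J\in\N$ with $(1-\frac1{2L})^J\le\frac1{2L^2}$, and let $y:=y^{(J)}$. Then $y$ vanishes on $B_0$, $|y_i|\le|x_i|$ for all $i$, and
\begin{equation}\label{eq:reduced}
\|y\|\le D^J\|x\|,\qquad L|A_J|\le\frac{|A|}{2L}\le|B_0|.
\end{equation}

\medskip\noindent\textbf{Step 3.} Fix $M\ge1$ with $\Psi(1)(DK_1/M)^p\le1/4$.

\emph{Case 1: $\|y\|_\infty\le Ma$.} By \eqref{eq:clean} and \eqref{eq:reduced},
$$\|R_a(x)\|^p\le\Psi(M)D^{Jp}\|x\|^p+\tfrac14\Gamma^p.$$

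\emph{Case 2: $\|y\|_\infty>Ma$.} Then $|x_i|>Ma$ for some $i\notin B_0$. As $B_0$ is greedy for $x$, we have $B_0\subset A(x,Ma)$, and \eqref{eq:linear} gives
$$\|a\one_{B_0}\|\le K_1\Gamma/M.$$
Let $z:=y+a\one_{B_0}$. Its coefficients have modulus greater than $a$ on $A_J$, equal to $a$ on $B_0$, and at most $a$ elsewhere. Thus $A_J$ and $A_J\cup B_0$ are greedy sets for $z$ contained in its support. By \eqref{eq:reduced}, the cut-off property provides $\mu$ with $\chi_{A_J}\le\mu\le\chi_{A_J\cup B_0}$ and $\|T_\mu(z)\|\le C\|z\|$. The vector $z':=z-T_\mu(z)$ is admissible, $\|z'\|_\infty\le a$, and
$$\|z'\|^p\le D^p\|z\|^p\le D^{(J+1)p}\|x\|^p+(DK_1/M)^p\Gamma^p.$$
Applying \eqref{eq:clean} to $z'$, with $1$ in place of $M$, we obtain
$$\|R_a(x)\|^p\le\Psi(1)D^{(J+1)p}\|x\|^p+\tfrac12\Gamma^p.$$

In both cases, $\|R_a(x)\|^p\le K_2\|x\|^p+\frac12\Gamma^p$ with $K_2$ independent of $x$ and $a$. Taking the supremum over $a$, and recalling that $\Gamma<\infty$, we conclude that
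\begin{equation}\label{eq:Gamma}
\Gamma(x)^p\le2K_2\|x\|^p\qquad\forall x\in\X_0.
\end{equation}

\medskip\noindent\textbf{Step 4.} Now let $A$ be a nonempty greedy set for an arbitrary $x\in\X$. Given $\e>0$, pick $v\in\X_0$ with $\|x-v\|<\e$, and put
$$w:=v+2\alpha_2\e\sum_{i\in A}\sgn(x_i)\be_i,\qquad b:=\min_{i\in A}|x_i|+\alpha_2\e.$$
Then $A=A(w,b)$, so $\|w-P_A(w)\|^p\le2K_2\|w\|^p$ by \eqref{eq:Gamma}. Letting $\e\to0$ gives the same inequality for $x$.
\end{proof}

We can now prove the main result. A category argument for greedy sums and their means was used earlier in \cite[Section 3]{BBDK}.

\begin{theorem}\label{thm:main}
Let $\B$ be a basis for a quasi-Banach space $\X$. If $\B$ is not quasi-greedy, there is a dense $G_\delta$ set $\Omega\subset\X$ with the following property. For every $x\in\Omega$ and every $k\in\N$, there is $n\ge k$ such that all convex combinations of greedy sums of $x$ with orders in $[n,kn]$ have norm greater than $k$.
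\end{theorem}

\begin{proof}
Let $\Omega_k$ be the set of those $x\in\X$ that have strictly greedy sets $B\subset A$ with
$$|B|\ge k,\qquad|A|\ge k|B|,\qquad\min_{\chi_B\le\mu\le\chi_A}\|T_\mu(x)\|>k.$$
A strictly greedy set remains so under small perturbations of the vector. Together with \eqref{eq:trivial}, this shows that $\Omega_k$ is open.

To see that $\Omega_k$ is dense, it suffices to approximate vectors $v\in\X_0$ whose support is $I=\{1,\dots,N\}$ for some $N\ge k$. The sequence $(\be_i)_{i>N}$ is a basis for its closed span, and it is not quasi-greedy. Indeed, if $E$ is greedy for $x$, then $E\setminus I$ is greedy for $x-P_I(x)$, so otherwise \eqref{eq:trivial} would show that $\B$ is quasi-greedy.

Take any $\eta>0$ with $\eta\alpha_2<\min_{i\in I}|v_i|$. Let $L:=k(N+1)$, and choose $C\ge1$ with $(\eta C)^p\ge k^p+\|v\|^p$. By Proposition~\ref{prop:cutoff}, $(\be_i)_{i>N}$ fails the $(C,L)$-cut-off property. By Remark~\ref{rem:strict}, there are a norm one vector $y$ in its linear span and strictly greedy sets $B\subset A$ for $y$ such that $L|B|\le|A|$ and
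$$\|T_\mu(y)\|>C\qquad\text{whenever }\chi_B\le\mu\le\chi_A.$$
The sets $I\cup B$ and $I\cup A$ are strictly greedy for $x:=v+\eta y$. Moreover, $|I\cup B|\ge k$ and
$$|I\cup A|\ge k(N+1)|B|\ge k|I\cup B|.$$
If $\chi_{I\cup B}\le\mu\le\chi_{I\cup A}$, then $T_\mu(x)=v+\eta T_\mu(y)$, whence
$$\|T_\mu(x)\|^p>(\eta C)^p-\|v\|^p\ge k^p.$$
So $x\in\Omega_k$. Since $\|x-v\|=\eta$ is arbitrarily small, $\Omega_k$ is dense.

By Baire's theorem, $\Omega:=\bigcap_k\Omega_k$ is a dense $G_\delta$ set. Given $x\in\Omega$ and $k\in\N$, take $B\subset A$ as in the definition of $\Omega_k$, and let $n:=|B|$. Every greedy set for $x$ with cardinality in $[n,kn]$ contains $B$ and is contained in $A$. Hence each convex combination of the corresponding greedy sums equals $T_\mu(x)$ for some $\chi_B\le\mu\le\chi_A$, and its norm is greater than $k$.
\end{proof}

A \emph{greedy ordering} for $x$ is an injective sequence of indices whose initial segments are greedy sets for $x$. It determines greedy sums $\G_n(x)$, with Ces\`aro and de la Vall\'ee-Poussin means
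$$\mathcal C_n(x):=\frac1n\sum_{j=1}^n\G_j(x),\qquad\mathcal V_n(x):=2\mathcal C_{2n}(x)-\mathcal C_n(x)=\frac1n\sum_{j=n+1}^{2n}\G_j(x).$$
In \cite{BBDK}, a basis is called \emph{Ces\`aro} (resp. \emph{de la Vall\'ee-Poussin}) \emph{quasi-greedy} if the corresponding means have norm at most a constant times $\|x\|$, for all $x$, all $n$ and all greedy orderings.

\begin{corollary}\label{cor:adaptive}
Each of the following conditions implies that a basis for a quasi-Banach space $\X$ is quasi-greedy.
\begin{enumerate}[\rm i)]
\item For each $x\in\X$, there are a sequence $\n(x)$ with bounded quotient gaps and a bounded family of greedy sums of $x$, one of each order $n\in\n(x)$.
\item For each $x\in\X$, there are a sequence $\n(x)$ with bounded quotient gaps and a greedy ordering such that $\sup_{n\in\n(x)}\|\mathcal V_n(x)\|<\infty$.
\item For each $x\in\X$, there is a greedy ordering such that $\sup_n\|\mathcal C_n(x)\|<\infty$.
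\end{enumerate}
In particular, the quasi-greedy, Ces\`aro quasi-greedy and de la Vall\'ee-Poussin quasi-greedy bases of a Banach space coincide.
\end{corollary}

\begin{proof}
Suppose that the basis is not quasi-greedy, and take $x\in\Omega$. Let $\n$ be any sequence with $l:=\sup_jn_{j+1}/n_j<\infty$. For an integer $k\ge\max\{2l,n_1\}$, let $n\ge k$ be given by Theorem~\ref{thm:main}. There is $m\in\n\cap[n,ln]$, and then $[m,2m]\subset[n,kn]$. So every greedy sum of $x$ of order $m$ has norm greater than $k$, and so does $\mathcal V_m(x)$ for every greedy ordering. As $k$ is arbitrarily large, i) and ii) fail. So does iii), since it implies ii). For the last assertion, note that in a Banach space a bound for the greedy sums passes to their means.
\end{proof}

\begin{remark}
Ces\`aro means of any order $r\in\N$ may be used in iii). Let $S_m^{(0)}:=\G_m(x)$ and $S^{(r)}_m:=\sum_{j=1}^mS_j^{(r-1)}$. If $\sup_mm^{-r}\|S_m^{(r)}\|<\infty$, then the vectors
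$$\frac1{n^r}\sum_{i=0}^r(-1)^{r-i}\binom riS^{(r)}_{(i+1)n}=\frac1{n^r}\sum_{j_1,\dots,j_r=1}^n\G_{n+j_1+\dots+j_r}(x)$$
are bounded uniformly in $n$. They are convex combinations of greedy sums with orders in $[n,(r+1)n]$, so $x\notin\Omega$.
\end{remark}

\section{$\n$-quasi-greedy constants}\label{sec:constants}

When the good orders are the same for all vectors, a much shorter argument is available, and it needs only one good order. As in \cite{BB2}, we scale down the largest coefficients to produce a new greedy set of the permitted size. The additional idea is to do so with both signs, so that the unwanted terms cancel.

\begin{theorem}\label{thm:local}
Let $\B$ be a basis for $\X$, $0<t\le1$, $n\in\N$ and $C\ge1$, and suppose that $\g_{n,t}\le C$. If $m>n$ and $q:=\lceil m/n\rceil$, then
$$\g_{m,t}\le2^{\frac1p-1}C^{q-1}(1+C^p)^{\frac1p}.$$
In particular, if $\X$ is a Banach space, then $\g_{m,t}\le C^q+C^{q-1}$.
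\end{theorem}

\begin{proof}
Let $A$ be a $t$-greedy set for $x$ with $|A|=m$, and list its elements so that $|x_i|$ is non-increasing. Let $B$ consist of the first $n$ of them, and put $z:=x-P_B(x)$. The set $B$ is $t$-greedy for $x$, so $\|z\|\le C\|x\|$. Also, $A\setminus B$ is $t$-greedy for $z$. Thus $\g_{m,t}\le C\g_{m-n,t}$, as in \cite[Proposition 4.1]{O}, and it is enough to treat the case $q=2$.

So let $m=n+r$ with $1\le r\le n$. Let $F$ consist of the first $n-r$ elements of $B$, and set
$$a:=\min_{i\in A}|x_i|,\qquad b:=\max_{i\in B\setminus F}|x_i|.$$
Choose $0\le\lambda\le1$ with $\lambda b=a$, and define
$$y^\pm:=z\pm\lambda P_B(x)=(1\mp\lambda)z\pm\lambda x,\qquad E:=F\cup(A\setminus B).$$
The coefficients of $y^\pm$ have modulus at least $a$ on $E$, at most $a$ on $B\setminus F$, and at most $a/t$ outside $A$. Hence $E$ is a $t$-greedy set of cardinality $n$ for both vectors. Since
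$$y^\pm-P_E(y^\pm)=x-P_A(x)\pm\lambda P_{B\setminus F}(x),$$
adding the two identities gives
$$2^p\|x-P_A(x)\|^p\le C^p\big(\|y^+\|^p+\|y^-\|^p\big).$$
By concavity, $(1-\lambda)^p+(1+\lambda)^p\le2$. Therefore the right-hand side is at most $2C^p(\|z\|^p+\|x\|^p)\le2C^p(1+C^p)\|x\|^p$.
\end{proof}

Orders below $n_1$ are covered by \eqref{eq:trivial}. For the remaining orders, the estimate is optimal up to a factor of $1+1/C<2$, for every sequence.

\begin{corollary}\label{cor:sharp}
Let $\n$ have bounded quotient gaps, let $C>1$, and put
$$q:=\max_k\left\lceil\frac{n_{k+1}-1}{n_k}\right\rceil.$$
Let $\Theta(\n,C)$ be the supremum of $\sup_{m\ge n_1}\g_m$ over all bases of Banach spaces with $\sup_{n\in\n}\g_n\le C$. Then
\begin{equation}\label{eq:Theta}
C^q\le\Theta(\n,C)\le C^q+C^{q-1}.
\end{equation}
\end{corollary}

\begin{proof}
For the upper bound, apply Theorem~\ref{thm:local} with $n=n_k$ when $n_k<m<n_{k+1}$. For the lower bound, choose $k$ attaining the maximum, use Example~\ref{ex:sharp} with $n=n_k$ and $d=n_{k+1}$, and let $c\to C$.
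\end{proof}

For instance, if $l\ge2$ is an integer and $\n=(1,l,l^2,\dots)$, the best bound for $\sup_m\g_m$ lies between $C^l$ and $C^l+C^{l-1}$. By contrast, the bound in \cite[Theorem 5.2]{BB1} is linear in $l$, but depends on the Schauder basis constant.

\section{$\n$-$t$-quasi-greedy bases}\label{sec:class}

We now compare the classes obtained from different sequences and different weakness parameters. The relevant relation between sequences is multiplicative on one side and additive on the other.

\begin{definition}
We say that $\n$ \emph{dominates} $\m$ if there is $L\in\N$ such that
$$\n\cap[m/L,\,m+L]\ne\emptyset\qquad\forall m\in\m.$$
\end{definition}

\begin{remark}\label{rem:dom}
A sequence $\n$ dominates $\N$ if and only if it has bounded quotient gaps. If it dominates $\N$, the choice $m=Ln_k+1$ gives $n_{k+1}\le(2L+1)n_k$. Conversely, any integer $L\ge\max\{n_1,\sup_kn_{k+1}/n_k\}$ works.
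\end{remark}

The next lemma is known in Banach spaces: see \cite[Lemma 3.9]{BB1} for the first part and \cite{KT2} for the second. We include a short proof in our setting.

\begin{lemma}\label{lem:t}
Let $\B$ be a basis and $0<s\le1$.
\begin{enumerate}[\rm i)]
\item If $\B$ is $\n$-$s$-quasi-greedy, it is $\n$-$t$-quasi-greedy for some $0<t<s$.
\item If $\B$ is quasi-greedy, it is $t$-quasi-greedy for all $0<t\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Choose $K$ so that $\|P_A(x)\|\le K\|x\|$ whenever $A$ is $s$-greedy for $x$ and $|A|\in\n$. Let $\delta>0$ satisfy $(K\delta)^p=1/2$, and put $t:=s/(1+\delta)$. A $t$-greedy set $A$ for $x$ is $s$-greedy for $y:=x+\delta P_A(x)$. So, if $|A|\in\n$,
$$\|P_A(x)\|^p\le\|P_A(y)\|^p\le K^p\|x\|^p+\tfrac12\|P_A(x)\|^p,$$
and hence $\|P_A(x)\|^p\le2K^p\|x\|^p$.

ii) By i), it suffices to show that $t$-quasi-greedy bases are $t^2$-quasi-greedy. Let $A$ be $t^2$-greedy for $x$, and let $c:=\max_{i\notin A}|x_i|$. If $c=0$, then $A$ is greedy. Otherwise, let $B:=A(x,tc)$. The sets $A\cap B$, $A\cup B$ and $B$ are $t$-greedy for $x$, and $P_A=P_{A\cap B}+P_{A\cup B}-P_B$.
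\end{proof}

\begin{theorem}\label{thm:class}
Let $\n$ and $\m$ be sequences, and let $0<s,t\le1$. The following are equivalent:
\begin{enumerate}[\rm i)]
\item Every $\n$-$s$-quasi-greedy basis of a quasi-Banach space is $\m$-$t$-quasi-greedy.
\item Every $\n$-$s$-quasi-greedy Schauder basis of a Banach space is $\m$-$t$-quasi-greedy.
\item Either $\n$ has bounded quotient gaps, or $s\le t$ and $\n$ dominates $\m$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication i) $\Longrightarrow$ ii) is trivial.

iii) $\Longrightarrow$ i). Let $\B$ be $\n$-$s$-quasi-greedy. If $\n$ has bounded quotient gaps, then $\B$ is quasi-greedy by Theorem~\ref{thm:local} and \eqref{eq:trivial}, and Lemma~\ref{lem:t} applies.

Suppose instead that $s\le t$ and that $\n$ dominates $\m$ with constant $L$. Since $\g_{m,t}\le\g_{m,s}$, it is enough to bound $\g_{m,s}$ for $m\in\m$. Pick $n\in\n\cap[m/L,m+L]$. If $n\le m$, then $m\le Ln$, and Theorem~\ref{thm:local} gives a bound independent of $m$. If $n>m$, adjoin to an $s$-greedy set of cardinality $m$ the $n-m$ indices outside it with the largest coefficients in modulus. The enlarged set is still $s$-greedy, so by \eqref{eq:trivial},
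$$\g_{m,s}^p\le\g_{n,s}^p+L(\alpha_1\alpha_2)^p.$$

ii) $\Longrightarrow$ iii). Suppose that iii) fails. If $\n$ does not dominate $\m$, Example~\ref{ex:cells}~b) gives an $\n$-$s$-quasi-greedy Schauder basis that is not even $\m$-quasi-greedy. Otherwise, $t<s$, and $\n$ does not dominate $\N$ by Remark~\ref{rem:dom}. Then Example~\ref{ex:cells}~c), applied to the pair $(\n,\N)$ with $\tau=t$, gives an $\n$-$s$-quasi-greedy Schauder basis with $\g_{m,t}\to\infty$.
\end{proof}

For example, $(k!)_k$-quasi-greedy bases are $(2\cdot k!)_k$-quasi-greedy, but not conversely, and they need not be $(k!-k)_{k\ge3}$-quasi-greedy. The answer to Oikhberg's question takes the following form.

\begin{corollary}\label{cor:t}
For an $\n$-quasi-greedy basis $\B$, let $\mathcal T(\B)$ be the set of all $t\in(0,1]$ for which $\B$ is $\n$-$t$-quasi-greedy. Then $\mathcal T(\B)=(\tau,1]$ for some $0\le\tau<1$. If $\n$ has bounded quotient gaps, then $\tau=0$. If $\n$ has arbitrarily large quotient gaps, every $\tau\in[0,1)$ occurs for a Schauder basis of a Banach space.
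\end{corollary}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:t}~i), because $\g_{n,t}$ is non-increasing in $t$. The second follows from Theorem~\ref{thm:class}. For the third, apply Example~\ref{ex:cells} with $\m=\N$, using b) when $\tau=0$ and c) when $\tau>0$.
\end{proof}

\begin{remark}
Suppose that, for a Markushevich basis of a Banach space, the $s$-greedy sums with orders in $\n$ have norm at most $C\|x\|$. By \cite[Lemma 3.9]{BB1}, the basis is $\n$-$t$-quasi-greedy for every $t>s(1-1/C)$. This threshold cannot be lowered for any $\n$ with arbitrarily large quotient gaps. Indeed, if $0<\tau<s(1-1/C)$, then $s/(s-\tau)<C$, so the constant in Example~\ref{ex:cells}~c) is smaller than $C$ for small $\e$.
\end{remark}

\section{Examples}\label{sec:examples}

Our first example gives the lower bound in Corollary~\ref{cor:sharp}.

\begin{example}\label{ex:sharp}
Let $1\le n<d$ be integers and let $1<c<C$. There is an equivalent norm on $\ell_1$ for which the unit vector basis has the following properties.
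\begin{enumerate}[\rm a)]
\item $\g_m\le C$ whenever $m\le n$ or $m\ge d$.
\item $\g_{d-1}\ge c^{\lceil(d-1)/n\rceil}$.
\end{enumerate}
\end{example}

\begin{proof}
Put $w_j:=c^{\lceil j/n\rceil}$ for $0\le j<d$, and $S:=2\sum_{j=0}^{d-1}w_j$. Choose $W>1$ with $c+2S/W\le C$. For $x\in\ell_1$, write $b_0:=0$ and $b_j:=W^jx_j$ for $1\le j\le d$, and define
$$\|x\|_\diamond:=\sum_{j=0}^{d-1}w_j|b_{j+1}-b_j|,\qquad\|x\|:=\|x\|_\diamond+SW^d\sum_{i>d}|x_i|.$$
We have
\begin{equation}\label{eq:diamond}
\max_j|b_j|\le\|x\|_\diamond\le S\max_j|b_j|,
\end{equation}
so $\|\cdot\|$ is an equivalent norm on $\ell_1$.

\medskip\noindent\textbf{Step a).} Let $A$ be a nonempty greedy set for $x$. If $A$ contains some $i>d$, then $\|x-P_A(x)\|_\diamond\le SW^d|x_i|$ by \eqref{eq:diamond}, and so $\|x-P_A(x)\|\le\|x\|$. The latter inequality also holds if $A=\{1,\dots,d\}$. It remains to consider $A\subset\{1,\dots,d\}$ with $|A|\le n$.

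Let $r:=\max A$. For $0\le j<r$ with $j\notin A$, greediness gives
\begin{equation}\label{eq:negligible}
|b_j|\le|b_r|/W\le\|x\|_\diamond/W.
\end{equation}
Write $x-P_A(x)=y+z$, where $y:=P_{\{1,\dots,r\}\setminus A}(x)$. By \eqref{eq:diamond} and \eqref{eq:negligible}, $\|y\|_\diamond\le(S/W)\|x\|_\diamond$. If $r=d$, then $\|z\|_\diamond=0$. If $r<d$, let $h$ be the largest integer in $[0,r)\setminus A$. Then $r-h\le n$, so $w_r\le cw_j$ for $h\le j\le r$. Consequently,
\begin{align*}
\|z\|_\diamond&=w_r|b_{r+1}|+\sum_{j=r+1}^{d-1}w_j|b_{j+1}-b_j|\\
&\le w_r|b_h|+c\sum_{j=h}^{d-1}w_j|b_{j+1}-b_j|\le(S/W+c)\|x\|_\diamond.
\end{align*}
Thus $\|x-P_A(x)\|_\diamond\le C\|x\|_\diamond$, and a) follows.

\medskip\noindent\textbf{Step b).} The vector $x=\sum_{j=1}^dW^{-j}\be_j$ has norm $w_0=1$. The set $\{1,\dots,d-1\}$ is greedy for it, and the remainder $W^{-d}\be_d$ has norm $w_{d-1}$.
\end{proof}

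The second construction supplies all the counterexamples of Section~\ref{sec:class}. In it, one coordinate is balanced against a long block of others. A balance of this kind appears, for the summing norm, in \cite[Section 4]{BB1}. Schreier-type seminorms like the $\sigma_k$ below are used in \cite[Section 6]{BB2}.

Suppose that $\n$ does not dominate $\m$. Fix $0<\e<1$ and numbers $0<\tau_k<1$, and let $r_k:=(k!)^2$ for $k\ge0$. We first choose $N_k\in\m$, $k\in\N$, so that, with
$$d_0:=0,\qquad d_k:=d_{k-1}+N_k+r_k,\qquad q_k:=\lfloor N_k/r_k\rfloor,$$
we have
\begin{equation}\label{eq:gap}
N_k\ge2r_{k+1}\qquad\text{and}\qquad\n\cap(\e q_k,d_k)=\emptyset.
\end{equation}
To do so, given $d_{k-1}$, take an integer $L\ge\max\{n_1,\,2r_{k+1},\,2r_k/\e,\,d_{k-1}+r_k\}$. There is $N_k\in\m$ with $\n\cap[N_k/L,N_k+L]=\emptyset$. As $n_1\le L$, necessarily $n_1<N_k/L$, so $N_k>L$. Moreover, $\e q_k\ge\e N_k/(2r_k)\ge N_k/L$ and $d_k\le N_k+L$. This gives \eqref{eq:gap}.

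Split $I_k:=\{d_{k-1}+1,\dots,d_k\}$ into $r_k$ intervals, called \emph{cells}, each with at least $q_k+1$ elements. Let $H_k$ be the set of first elements of the cells. For $h\in H_k$, let $Q_h$ be the rest of the cell of $h$. Thus $|Q_h|\ge q_k$, and $J_k:=I_k\setminus H_k$ has $N_k$ elements. On $\mathtt c_{00}$, define
\begin{align*}
\rho_k(x)&:=\sum_{h\in H_k}\frac1{|Q_h|}\sum_{i\in Q_h}|x_h-\tau_kx_i|,\\
\sigma_k(x)&:=\sup\Big\{\sum_{i\in S}|x_i|:\ S\subset\N\cap(d_k,\infty),\ |S|\le2r_k\Big\}.
\end{align*}

\begin{example}\label{ex:cells}
With the notation above, let $\X$ be the completion of $\mathtt c_{00}$ under the norm
$$\|x\|:=\max\Big\{\|x\|_\infty,\ \e\sup_{k\in\N}\rho_k(x),\ \sup_{k\in\N}\sigma_k(x)\Big\}.$$
The unit vector system $\B$ has the following properties.
\begin{enumerate}[\rm a)]
\item $\B$ is a Schauder basis with basis constant at most $1+\e$, and $\|\be_i\|=\|\be_i^*\|=1$ for all $i$.
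\item If $\tau_k=1/(k+1)$ for all $k$, then $\B$ is $\n$-$s$-quasi-greedy for every $0<s\le1$, but it is not $\m$-quasi-greedy.
\item If $\tau_k=\tau$ for all $k$, then $\B$ is $\n$-$s$-quasi-greedy for every $\tau<s\le1$, with
$$\|P_A(x)\|\le\Big(\frac{s}{(1-\e)(s-\tau)}+\frac\e s\Big)\|x\|$$
whenever $A$ is $s$-greedy for $x$ and $|A|\in\n$. However, $\lim_{m\to\infty}\g_{m,\tau}=\infty$.
\end{enumerate}
\end{example}

\begin{proof}
\textbf{Step a).} The triangle inequality gives
\begin{equation}\label{eq:rho}
\rho_k(x)\le\min\Big\{\sum_{i\in I_k}|x_i|,\ 2r_k\|x\|_\infty\Big\},
\end{equation}
and it follows that $\|\be_i\|=\|\be_i^*\|=1$. An initial segment $E$ of $\N$ splits at most one cell, and it contains the first element of that cell. Hence $\rho_k(P_E(x))\le\rho_k(x)+\|x\|_\infty$. Since coordinate projections do not increase $\|\cdot\|_\infty$ or $\sigma_k$, we get a).

\medskip\noindent\textbf{Upper estimates in b) and c).} Let $A$ be $s$-greedy for $x\in\X$, with $|A|\in\n$. We claim that
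\begin{equation}\label{eq:upper}
\e\rho_k(P_A(x))\le\Big(\frac s{(1-\e)(s-\tau_k)}+\frac\e s\Big)\|x\|\qquad\text{if }\tau_k<s.
\end{equation}
By \eqref{eq:gap}, there are two cases.

\emph{Case 1: $|A|\le\e q_k$.} Let $h\in A\cap H_k$. At least $(1-\e)|Q_h|$ indices $i\in Q_h$ lie outside $A$. For each of them $|x_i|\le|x_h|/s$, and so $|x_h-\tau_kx_i|\ge(1-\tau_k/s)|x_h|$. Therefore
$$\rho_k(P_{A\cap H_k}(x))=\sum_{h\in A\cap H_k}|x_h|\le\frac s{(1-\e)(s-\tau_k)}\,\rho_k(x).$$
Also, $\rho_k(P_{A\cap J_k}(x))\le|A|\,\|x\|_\infty/q_k\le\|x\|$. Adding these estimates and multiplying by $\e$ gives \eqref{eq:upper}.

\emph{Case 2: $|A|\ge d_k$.} Let $a:=\max_{i\notin A}|x_i|$ and $r:=\min\{|I_k\setminus A|,2r_k\}$. By \eqref{eq:rho}, $\rho_k(x-P_A(x))\le ra$. On the other hand,
$$|A\cap(d_k,\infty)|\ge|\{1,\dots,d_k\}\setminus A|\ge r,$$
and $|x_i|\ge sa$ on $A$. Hence $\|x\|\ge\sigma_k(x)\ge rsa$. It follows that
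$$\e\rho_k(P_A(x))\le\e\rho_k(x)+\e ra\le(1+\e/s)\|x\|,$$
which again gives \eqref{eq:upper}.

The upper estimate in c) is now immediate. In b), \eqref{eq:upper} gives a uniform bound for all $k$ with $\tau_k\le s/2$. For the finitely many remaining $k$, we use $\rho_k(P_A(x))\le2r_k\|x\|$.

\medskip\noindent\textbf{Lower estimates in b) and c).} Let $v_k:=\one_{J_k}+\tau_k\one_{H_k}$. Then $\rho_j(v_k)=0$ for all $j$, and $\sigma_j(v_k)=0$ for $j\ge k$. Thus,
$$\|v_k\|\le2r_{k-1}=2r_k/k^2.$$

In b), $J_k$ is a greedy set for $v_k$ of cardinality $N_k\in\m$, and $\rho_k(\one_{J_k})=\tau_kr_k$. Hence
$$\frac{\|P_{J_k}(v_k)\|}{\|v_k\|}\ge\frac{\e k^2}{2(k+1)}\xrightarrow[k\to\infty]{}\infty,$$
and $\B$ is not $\m$-quasi-greedy.

In c), every subset of $I_k$ is $\tau$-greedy for $v_k$. Given $m\in\N$, choose $k\in\N$ with $r_k\le m<r_{k+1}$. By \eqref{eq:gap},
$$|H_k|\le m\le\frac{N_k}2\le\sum_{h\in H_k}\big(1+\lfloor|Q_h|/2\rfloor\big).$$
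So there is $A\subset I_k$ with $|A|=m$ that contains $H_k$ and at most half of each $Q_h$. For this set, $\rho_k(P_A(v_k))\ge\tau r_k/2$, and therefore
$$\g_{m,\tau}\ge\frac{\|P_A(v_k)\|}{\|v_k\|}-1\ge\frac{\e\tau k^2}4-1.$$
Since $k\to\infty$ as $m\to\infty$, the proof is complete.
\end{proof}

\section{Open questions}\label{sec:questions}

\begin{question}
Corollary~\ref{cor:sharp} determines $\Theta(\n,C)$ only up to the factor $1+1/C$. What is its exact value?
\end{question}

\begin{question}
Theorem~\ref{thm:main} handles Ces\`aro means of every integer order, but it does not apply directly to Abel means. Is a basis of a Banach space quasi-greedy if the Abel means of the greedy sums of each vector are bounded?
\end{question}

\section*{Annex: Summary of the main quantities}

\begin{center}
\begin{tabular}{c l c}\hline
\textbf{Symbol}&\textbf{Meaning}&\textbf{Equation}\\ \hline
$\g_{m,t}$&Suppression constant for $t$-greedy sums of order $m$&\eqref{eq:g}\\
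$u(E)$&Largest norm on $E$ with coefficients bounded by $1$&\eqref{eq:u}\\
$\Gamma(x)$&Largest norm of a thresholding remainder of $x$&\eqref{eq:u}\\
$\Theta(\n,C)$&Best constant in passing from $\n$ to all orders $m\ge n_1$&\eqref{eq:Theta}\\ \hline
\end{tabular}
\end{center}

\end{document}
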